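\documentclass[reprint,amsmath,amssymb,aps,notitlepage,pre]{revtex4-2}
\usepackage[breaklinks]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Three tricritical regimes in noisy coupled Allee-logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tricritical behavior of the generalized Allee-logistic (GAL) map $f$ in a fluctuating environment. Infinitely many patches obey $x_{t+1}=(1-d)\xi_t f(x_t)+d\av{f(x_t)}$, with dispersal $d$ and bounded noise $\xi$. The outcome depends on the root $\kappa>1$ of $(1-d)^\kappa\av{\xi^\kappa}=1$. For $\kappa>3$ the tricritical point, exponents and crossover function of the noiseless map survive. For $2<\kappa<3$ the point stays in place, but the crossover exponent becomes $(\kappa-2)/(\kappa-1)$. For $\kappa<2$ the point moves to a stronger Allee effect, with order-parameter exponent $1$ and crossover exponent $2-\kappa$. This last case needs conditions on the noise, which we verify for weak noise. The displaced point is then given by the zero of a parabolic cylinder function. In each regime we prove a universal crossover law that includes time and an external flux. Arbitrarily weak noise produces all three regimes.
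\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tricritical point (TCP) separates continuous from discontinuous transitions. For absorbing states, its standard description is tricritical directed percolation (TDP)~\cite{lubeck,grassberger}. Pires, Andrade and Herrmann~\cite{pires} recently found such a point in the generalized Allee-logistic (GAL) map. They located it in closed form, derived a universal crossover function and obtained the mean-field TDP exponents. They left the effect of noise open.

Real populations occupy many patches, and their growth rates fluctuate. Such fluctuations can change the consequences of an Allee effect~\cite{roth}. Together with a small influx, multiplicative noise also generates power-law distributions~\cite{kesten,goldie} and anomalous moments~\cite{kuramoto}. An expansion in integer powers of the density may then fail.

The closest earlier results concern globally coupled Langevin equations with Gaussian white noise, whose stationary law is explicit. For a single saturating term $-x^{n+1}$, Birner \emph{et al.}~\cite{birner} found the order-parameter exponent $\max\{1/n,1/(\kappa-1)\}$, where $\kappa$ is the tail index. Mu\~noz \emph{et al.}~\cite{munoz} treated higher moments and inferred the decay exponent by power counting. Applications to populations appear in Refs.~\cite{ottino,swartz}. Related models have first-order transitions~\cite{muller,kursten}, and Landau expansions with a singular term are known from scale-free networks~\cite{goltsev}.

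Here we treat the competition between nonlinear terms that creates a TCP. We work in discrete time, with no explicit stationary law. We prove that the mean density follows a closed equation, Eq.~\eqref{eq:main}, which contains the theory of Ref.~\cite{pires} as one of three regimes (Table~\ref{tab}). The order-parameter exponents on the critical line, and at the TCP for $\kappa>2$, are the discrete-time counterparts of those in Ref.~\cite{birner}. To our knowledge, the crossover laws for $\kappa<3$, the displaced TCP for $\kappa<2$, its closed form, and the proof of the time-dependent equation are new.

Section~\ref{sec:model} defines the model. The derivations are in Sec.~\ref{sec:results}, and Sec.~\ref{sec:final} discusses their scope.

\section{Model}\label{sec:model}

The GAL map~\cite{pires} is
\begin{align}
f(x)=rx(1-x)\,[m(x-h)+1-m],
\end{align}
with growth rate $r$, Allee magnitude $m$ and threshold $h$. We assume that $r_c=1/(1-m-mh)$ is positive and finite.

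In each patch the offspring $f(x)$ is multiplied by a random factor $\xi$ of mean one, independent across patches and seasons. A fraction $d\in(0,1)$ is then shared among all patches, and a flux $w\ge0$ is added. With infinitely many patches, the model is
\begin{align}
x_{t+1}=\eta_t f(x_t)+u_t,\qquad u_t=d\av{f(x_t)}+w, \label{eq:model}
\end{align}
where $\eta=(1-d)\xi$ and brackets denote expectation. The order parameter is $\rho_t=\av{x_t}$.

We assume that $\eta$ has a density of bounded variation, such as a uniform one, whose support has endpoints $0<\eta_-<\eta_+<3\sqrt3/2$. The convex function $\Lambda(s)=\av{\eta^s}$ satisfies $\Lambda(0)=1$ and $\Lambda(1)<1$. We define $\kappa>1$ by
\begin{align}
\Lambda(\kappa)=1,
\end{align}
with $\kappa=\infty$ if $\eta_+\le1$. Two limits are useful:
\begin{itemize}
\item For $\xi\equiv1$, homogeneous solutions of Eq.~\eqref{eq:model} are orbits of the GAL map with flux $w$.
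\item If $\xi$ has small variance $\sigma^2$ and $d$ is of order $\sigma^2$, then $\kappa\approx1+2d/\sigma^2$. Every $\kappa>1$ therefore occurs at arbitrarily weak noise.
\end{itemize}

\section{Results}\label{sec:results}

We write $f=(1+\epsilon)F$, where
\begin{align}
F(x)&=x+g(x), & g(x)&=bx^2-(1+b)x^3,\\
\epsilon&=r/r_c-1, & b&=mr_c-1. \label{eq:eb}
\end{align}
The noiseless TCP is $\epsilon=b=0$. We call $b\ge-1$ admissible if
\begin{align}
\eta_+\max_{[0,1]}F<1,\qquad \eta_-\sup_{(0,1]}F(x)/x<1. \label{eq:adm}
\end{align}
The first condition keeps $x_t$ in $[0,1]$ when $\epsilon$ and $u_t$ are small. The second says that a long run of bad seasons empties an isolated patch. All $b\in[-1,0]$ and all small $b>0$ are admissible.

Our estimates are uniform for $b$ in compact admissible sets. The letter $K$ denotes constants that may change between formulas, and $\asymp$ denotes equality up to bounded positive factors.

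We distinguish regime I ($\kappa>3$), regime II ($2<\kappa<3$) and regime III ($1<\kappa<2$). The values $\kappa=2,3$ are treated in Sec.~\ref{sec:marg}. In regime III we use the condition
\begin{itemize}
\item[(G)] $\kappa$ is the only root of $\Lambda(\omega)=1$ in the strip $\kappa\le\operatorname{Re}\omega\le2$.
\end{itemize}
Section~\ref{sec:weak} verifies it for weak noise of any shape, and for uniform noise in an explicit range.

\subsection{Isolated patch}\label{sec:iso}

We begin with $\epsilon=u_t=0$. For functions on $[0,1]$, let
\begin{align}
L\varphi(x)=\av{\varphi(\eta F(x))},\qquad R=\sum_{t\ge0}L^t .
\end{align}
In particular $Lx^s=\Lambda(s)F^s$. Our aim is the behavior near $x=0$ of
\begin{align}
\psi=Rg,
\end{align}
the expected nonlinear growth accumulated over the life of a patch. We write $\varphi=O_1(x^\theta)$ if $\varphi$ is Lipschitz, $\varphi(0)=0$ and $|\varphi'|\le Kx^{\theta-1}$ almost everywhere.

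\subsubsection{Decay of moments}

Fix $0<s<\kappa$. There are $a>0$ and $\lambda_0<1$ such that $Lx^s\le\lambda_0x^s$ on $[0,a]$. By the supermartingale inequality, an orbit started at $x\le a$ ever exceeds $a$ with probability at most $(x/a)^s$. By Eq.~\eqref{eq:adm}, a fixed number of values of $\eta$ near $\eta_-$ takes any $x$ below $a/2$. The number of visits to $(a,1]$ thus has a geometric tail, and its mean is at most $Kx^s$.

Summing $Lx^s\le\lambda_0x^s+\mathbf 1_{x>a}$ along the orbit gives $x^s\le U\le Kx^s$ for $U=Rx^s$. Then $LU=U-x^s\le(1-1/K)U$, so that
\begin{align}
L^tx^s\le K\lambda^tx^s\quad\text{for some }\lambda<1. \label{eq:decay}
\end{align}
Hence $R(1-L)\varphi=\varphi$ whenever $\varphi$ is bounded by a positive power of $x$.

\subsubsection{Behavior at low density}

Extend functions by zero for $x>1$, and put $\tilde\varphi(y)=\av{\varphi(\eta y)}$. Shifting $\ln y$ changes the density of $\ln(\eta y)$, in $L^1$, by at most a constant times the shift. Therefore
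\begin{align}
|\varphi|\le Kx^\theta\quad\Longrightarrow\quad|\tilde\varphi'(y)|\le Ky^{\theta-1}. \label{eq:smooth}
\end{align}
Since $R\varphi=\varphi+\widetilde{R\varphi}\circ F$, Eqs.~(\ref{eq:decay}, \ref{eq:smooth}) give
\begin{align}
R\,O_1(x^\theta)=O_1(x^\theta)\quad\text{for }1<\theta<\kappa. \label{eq:low}
\end{align}

For higher powers we adapt the implicit renewal method of Goldie~\cite{goldie}. Let $\kappa<\theta<\kappa+1$, and suppose that $\kappa$ is the only root of $\Lambda(\omega)=1$ with $\kappa\le\operatorname{Re}\omega\le\theta$. This always holds for $\theta$ close to $\kappa$. Indeed, $|\Lambda|<1$ on the rest of the line $\operatorname{Re}\omega=\kappa$, and $\Lambda=O(1/|\operatorname{Im}\omega|)$ in vertical strips.

Take $\varphi=O_1(x^{\theta'})$ with $\theta'>\theta$, and set $\Psi=R\varphi$ and $J=\Psi-\tilde\Psi$. The function $J$ is bounded and has compact support. By Eqs.~(\ref{eq:decay}, \ref{eq:smooth}), near zero
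\begin{align}
J=\varphi+\tilde\Psi\circ F-\tilde\Psi=O(x^{\theta'})+O(x^{s+1})
\end{align}
for every $s<\kappa$. Its Mellin transform $\hat J(\omega)=\int_0^\infty J(x)x^{-\omega-1}\mathrm dx$ is thus analytic and bounded in vertical strips from any positive real part to slightly beyond $\theta$. For $0<\operatorname{Re}\omega<\kappa$,
\begin{align}
\hat\Psi=\frac{\hat J}{1-\Lambda}=\hat J(1+\Lambda)+\frac{\hat J\Lambda^2}{1-\Lambda}.
\end{align}
The first term on the right is the transform of $J+\tilde J=O(x^\theta)$. The second is absolutely integrable on vertical lines. We invert it and move the contour to $\operatorname{Re}\omega=\theta$, crossing the simple pole at $\kappa$.

This gives $\Psi=kx^\kappa+e$, with $k=\hat J(\kappa)/\Lambda'(\kappa)$ and $e=O(x^\theta)$. On $[0,1]$ we have $e=\varphi+k(F^\kappa-x^\kappa)+\tilde e\circ F$, so Eq.~\eqref{eq:smooth} also bounds $e'$. Thus
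\begin{align}
R\varphi=kx^\kappa+O_1(x^\theta). \label{eq:high}
\end{align}
If $\varphi$ depends continuously on $b$, so does $k$, because it is a uniform limit of $x^{-\kappa}R\varphi(x)$.

\subsubsection{Expansion of $\psi$}

We define
\begin{align}
\psi_2=\frac{b}{1-\Lambda(2)},\qquad \psi_3=\frac{2b\Lambda(2)\psi_2-1-b}{1-\Lambda(3)}.
\end{align}
Then $g-\psi_2(1-L)x^2$ is a polynomial of order $x^3$ at zero. In regime I we also subtract $\psi_3(1-L)x^3$, which leaves order $x^4$. We apply $R$ to what remains, using Eq.~\eqref{eq:low} in regime I and Eq.~\eqref{eq:high} otherwise:
\begin{align}
\psi&=\psi_2x^2+\psi_3x^3+O_1(x^\theta) &&\text{(I)}, \label{eq:psiI}\\
\psi&=\psi_2x^2+k(b)x^\kappa+O_1(x^\theta) &&\text{(II, III)}. \label{eq:psiII}
\end{align}
Here $\theta<\kappa+1$ exceeds both displayed powers. Condition (G) is needed only to obtain $\theta>2$ in regime III.

For finite $\kappa$, we have $x^\kappa=R(x^\kappa-F^\kappa)$, and convexity gives $x^\kappa-F^\kappa\le-\kappa x^{\kappa-1}g$. This has two consequences. First, $g\le0$ for $b\le0$, so
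\begin{align}
\psi\le-x^\kappa/\kappa\quad\text{for }b\le0. \label{eq:sign}
\end{align}
Second, $x^\kappa\le KRx^2$. Together with Eq.~\eqref{eq:high}, this shows that
\begin{align}
Rx^2\asymp x^\kappa\quad\text{in regime III}. \label{eq:Rx2}
\end{align}

\subsection{Equation of motion}\label{sec:motion}

We return to Eq.~\eqref{eq:model}, started from a homogeneous or a stationary state. Averaging gives $u_t=d\rho_{t+1}+(1-d)w$ and
\begin{align}
\rho_{t+1}-\rho_t=w+\epsilon\av{F(x_t)}+\av{g(x_t)}. \label{eq:exact}
\end{align}
We close this equation in the low-density limit, where $\rho_t$, $\epsilon$ and $w/\rho_t$ all tend to zero.

\paragraph{Moments}
Fix $1<s<\kappa$ and let $\|x\|_s=\av{x^s}^{1/s}$. By Eq.~\eqref{eq:decay} there is an $n$ with $L^nx^s\le(x/4)^s$. Compare $x_t$ for $n$ steps with an isolated patch driven by the same noise. Since $F$ is Lipschitz, for small $\epsilon$ we get
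\begin{align}
\|x_{t+n}\|_s\le\tfrac13\|x_t\|_s+K\max_{t\le j<t+n}u_j. \label{eq:drift}
\end{align}
Because $u_j\le\rho_{j+1}\le K\rho_j+w$, the last term is at most $K_0\rho_t$ for some $K_0\ge1$.

Suppose that $\|x_t\|_s\le3K_0\rho_t$, as holds in a homogeneous state. The norm then remains $O(\rho_t)$ for $n$ steps. As $|g|\le Kx^{\min(s,2)}$, Eq.~\eqref{eq:exact} shows that $\rho$ changes only by a factor $1+o(1)$. By Eq.~\eqref{eq:drift} the assumed bound holds again at time $t+n$. Induction gives
\begin{align}
\|x_t\|_s\le K\rho_t. \label{eq:mom}
\end{align}
In a stationary state, Eq.~\eqref{eq:drift} gives $\|x\|_s\le Ku\le K\rho$ directly. There $w=o(\rho)$ follows from Eq.~\eqref{eq:exact}.

\paragraph{Distribution}
Let $Z_t$ be the stationary solution of $Z_{t+1}=\eta_tZ_t+d$. It has mean one and finite moments of order below $\kappa$. Since $u_t/\rho_t=d+o(1)$, the distance $D_t=\av{|x_t/\rho_t-Z_t|}\le2$ obeys
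\begin{align}
D_{t+1}\le(1-d)D_t+o(1).
\end{align}
Hence $x_t/\rho_t$ approaches $Z_t$ in mean, up to a transient of size $2(1-d)^t$.

Put $y_t=\eta_tF(x_t)$. For $1<j<\kappa+1$, the inequality $(y+u)^j-y^j\le ju(y+u)^{j-1}$ and Eq.~\eqref{eq:mom} give uniform integrability. Therefore, after the transient,
\begin{align}
\av{(y_t+u_t)^j-y_t^j}&=Q_j\rho_t^j\,[1+o(1)], \label{eq:Q}\\
Q_j&=\av{Z^j-(Z-d)^j}\in(0,\infty).
\end{align}
In particular $Q_2=d(2-d)$. Note that $Q_2$ and $Q_\kappa$ are finite even when the corresponding moment of $Z$ diverges.

\paragraph{Slow variable}
Following the corrector method of averaging theory~\cite{psv}, we introduce $S_t=\rho_t+\av{\psi(x_t)}$. Equation~\eqref{eq:low} gives $\psi=O_1(x^s)$ for $1<s<\min(2,\kappa)$, so $S_t=\rho_t[1+o(1)]$. The identity $(1-L)\psi=g$ turns Eq.~\eqref{eq:exact} into the exact relation
\begin{align}
S_{t+1}-S_t=w+\epsilon\av{F(x_t)}+\av{\psi(x_{t+1})-\psi(y_t)}.
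\end{align}
Replacing $x_{t+1}=(1+\epsilon)y_t+u_t$ by $y_t+u_t$ costs $O(|\epsilon|\rho_t^s)$. We now insert Eqs.~(\ref{eq:psiI}, \ref{eq:psiII}) and use Eq.~\eqref{eq:Q}. The remainder contributes at most $Ku_t\av{(y_t+u_t)^{\theta-1}}=O(\rho_t^\theta)$. We arrive at our central result,
\begin{align}
S_{t+1}-S_t\simeq w+\epsilon\rho_t+\Delta\rho_t^{\,p}-c\rho_t^{\,q}+O(\rho_t^\theta), \label{eq:main}
\end{align}
where $\theta>q$ and
\begin{align}
\begin{array}{lccc}
 & (p,q) & \Delta & c\\[2pt]
\text{I} & (2,3) & Q_2\psi_2 & -Q_3\psi_3\\
\text{II} & (2,\kappa) & Q_2\psi_2 & -Q_\kappa k(b)\\
\text{III} & (\kappa,2) & Q_\kappa k(b) & -Q_2\psi_2
\end{array}\label{eq:coef}
\end{align}
The sign $\simeq$ means that each term carries its own factor $1+o(1)$, in the low-density limit and as $t\to\infty$. During the transient these factors are bounded.

\subsection{Stationary state}

By Eq.~\eqref{eq:main}, every stationary state of low density satisfies
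\begin{align}
0\simeq w+\epsilon\rho+\Delta\rho^p-c\rho^q+O(\rho^\theta). \label{eq:state}
\end{align}

Conversely, the sign changes of this expression are realized. For a small constant $u$, the chain $x\mapsto\eta f(x)+u$ is Feller on $[0,1]$. Its stationary laws form a nonempty convex compact set, with closed graph in $u$. Each law is self-consistent for the flux $w'=u-d\av f$, which may be negative. The estimates above still apply, and give $\rho\simeq u/d$ and Eq.~\eqref{eq:state} with $w'$ in place of $w$. For each $u$ the values of $w'$ form an interval. The intermediate value theorem therefore yields $w'=w$ between two densities at which the right side of Eq.~\eqref{eq:state} has opposite signs.

Near $b=0$ no stationary state is missed. Indeed, Eq.~\eqref{eq:exact} and $\av{x^3}\ge\rho^3$ imply $\rho^3\le K(w+|\epsilon|+|b|)$.

\subsection{Critical point}

For $w=0$ and $\Delta\ne0$, Eq.~\eqref{eq:state} gives $\epsilon\simeq-\Delta\rho^{p-1}$. The active branch thus meets the extinction state at $r=r_c$, whatever the noise. For $\Delta<0$ it opens toward $r>r_c$, and the transition is continuous. For $\Delta>0$ it bends back to $r<r_c$, and the transition is discontinuous. As in Ref.~\cite{pires}, the TCP is the point where one behavior changes into the other.

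\subsection{Tricritical point}\label{sec:tcp}

If $\Delta$ changes sign at $b=b_T$, Eq.~\eqref{eq:eb} places the TCP at
\begin{align}
(h_T,r_T)=\left(\frac{1-2m}{m}+\frac{b_T}{1+b_T},\ \frac{1+b_T}{m}\right). \label{eq:tcp}
\end{align}

\subsubsection{Regimes I and II}

Here $\Lambda(2)<1$, so $\Delta$ is a positive multiple of $b$ and $b_T=0$. At this point $c>0$. In regime I this follows from $\psi_3<0$, and in regime II from Eq.~\eqref{eq:sign}. The noiseless TCP therefore keeps its position.

\subsubsection{Regime III}

Now Eq.~\eqref{eq:sign} gives $k(b)\le-1/\kappa$ for all $b\le0$. The noiseless TCP has become an ordinary critical point, and any zero of $k$ is positive. At such a zero,
\begin{align}
c=\frac{d(2-d)}{\Lambda(2)-1}\,b_T>0. \label{eq:cIII}
\end{align}
The quadratic term, which drives the jump without noise, now provides the saturation.

We show that $k$ has exactly one admissible zero when
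\begin{align}
8/9\le\eta_-<\eta_+\le9/8. \label{eq:range}
\end{align}
Let $b_*\in(0,1]$ solve $\eta_-(2+b)^2=4(1+b)$. For $0\le b\le b_*$, the maximum of $F$ lies at a point $x_m\in(1/2,2/3)$, and
\begin{align}
F(x_m)=x_m(2+bx_m)/3<8x_m/9 .
\end{align}
All the maps $\eta F$ are thus increasing on $[0,x_m]$ and send it into a strictly smaller interval. The admissible set is $[-1,b_*)$.

Put $W=Rx$. From $Lx=(1-d)(x+g)$ we obtain
\begin{align}
(1-d)\psi=dW-x. \label{eq:W}
\end{align}
Hence $W$ is Lipschitz, and monotonicity gives $W'\ge1$ on $[0,x_m]$. For $b'>b$ close to $b$,
\begin{align}
W_{b'}-W_b=R_{b'}\big[(L_{b'}-L_b)W_b\big].
\end{align}
Since $F_{b'}-F_b=(b'-b)x^2(1-x)$, the bracket is $\asymp(b'-b)x^2$ on the invariant interval of $b'$. Equations~(\ref{eq:Rx2}, \ref{eq:W}) then yield
\begin{align}
k(b')-k(b)\asymp b'-b. \label{eq:mono}
\end{align}

It remains to find a positive value of $k$. At $b=b_*$ the map $\eta_-F$ fixes $x_*=b_*/(2+2b_*)<x_m$. Orbits of $\eta_-F$ bound the random orbits from below, so $W(x_*)\to\infty$ as $b\uparrow b_*$. For $b$ close to $b_*$, we thus have $\psi\ge1\ge x^\kappa$ on $[x_*,x_m]$. On $[0,x_*]$ we have $g\ge0$, so that
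\begin{align}
(1-L)(\psi-x^\kappa)=g+F^\kappa-x^\kappa\ge0 .
\end{align}
Along an orbit, $\psi-x^\kappa$ is therefore a bounded supermartingale until the first entry into $[x_*,x_m]$. It is nonnegative at that entry, and tends to zero if there is none. Hence $\psi\ge x^\kappa$ and $k\ge1$.

With Eq.~\eqref{eq:mono}, this proves that there is a unique zero $b_T\in(0,b_*)$. Near it, $\Delta/(b-b_T)$ lies between positive constants.

\subsection{Closed form for weak noise}\label{sec:weak}

Let $\xi=1+\sigma\zeta$, where $\zeta$ is a fixed bounded variable with mean zero, variance one and a density of bounded variation. We let $\sigma\to0$ at fixed $\kappa\in(1,2)$, and write $\varsigma=\sigma/\sqrt2$. Then $d=(\kappa-1)\varsigma^2+O(\varsigma^3)$, Eq.~\eqref{eq:range} holds, and
\begin{align}
\Lambda(j)=1+j(j-\kappa)\varsigma^2+O(\varsigma^3). \label{eq:Lj}
\end{align}

\subsubsection{Condition (G)}

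Put $\ell=\ln(\eta_+/\eta_-)$. The divided difference of $\Lambda$ at $0,\kappa,\omega$ is $[\Lambda(\omega)-1]/[\omega(\omega-\kappa)]$. By the Hermite--Genocchi formula, it is a positive multiple of the average of $(\ln\eta)^2\eta^{t_1\kappa+t_2\omega}$ over $\eta$ and the triangle $t_1,t_2\ge0$, $t_1+t_2\le1$. The phases lie in an interval of length $\ell|\operatorname{Im}\omega|$. So there is no further root with $\ell|\operatorname{Im}\omega|<\pi$.

Now let $\ell|\operatorname{Im}\omega|\ge\pi$ and $1\le\operatorname{Re}\omega\le2$. The density of $\sigma^{-1}\ln\xi$ converges in $L^1$ to that of $\zeta$. Uniformly in $\omega$, it follows that $|\Lambda(\omega)|\le|\av{e^{i\sigma\zeta\operatorname{Im}\omega}}|+o(1)$. This is bounded away from one because $\ell\asymp\sigma$. Thus (G) holds for small $\sigma$.

For uniform noise, (G) holds in the whole range of Eq.~\eqref{eq:range}. In that case direct integration gives
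\begin{align}
|\Lambda(\omega)|\le\frac{\eta_+^3+1}{\eta_-\ell|\operatorname{Im}\omega|}<\frac{2.8}{\pi}<1 .
\end{align}

\subsubsection{Position of the TCP}

Set $b=\varsigma z$ with $z>0$ fixed. This is admissible, since $b_*\asymp\sqrt\sigma$. Let $P$ be a weak limit point, as $x_0\to0$, of the probability measures $\varphi\mapsto R[x^2\varphi](x_0)/R[x^2](x_0)$. By Eq.~\eqref{eq:Rx2}, $k(b)$ has the sign of $P[b-(1+b)x]$.

Write $X=x/\varsigma$, $M_n=P[X^n]$ and
\begin{align}
v=F/x-1=\varsigma^2[zX-(1+b)X^2].
\end{align}
For $j=n+2$ we have $R[x^j-\Lambda(j)F^j]=x^j=o(x^\kappa)$. Therefore
\begin{align}
M_n=\Lambda(j)\,P[X^n(1+v)^j],\qquad n\ge0. \label{eq:Mn}
\end{align}
Since $-1\le v\le K\varsigma^2$, we have $(1+v)^j\le1+v+K\varsigma^2$. Equations~(\ref{eq:Lj}, \ref{eq:Mn}) then give $M_{n+2}\le K(M_n+M_{n+1})$. As $M_{n+1}^2\le M_nM_{n+2}$, each moment stays bounded when $\sigma\to0$. Expanding Eq.~\eqref{eq:Mn}, we find that every limit law of $X$ satisfies
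\begin{align}
M_{n+2}=zM_{n+1}+(n+2-\kappa)M_n .
\end{align}

This implies $M_n\le K^n\sqrt{n!}$. The generating function $\mu(s)=\sum_nM_ns^n/n!$ is thus entire, and solves $\mu''=(z+s)\mu'+(2-\kappa)\mu$. The same equation is solved by $\Phi(z+s)$, where
\begin{align}
\Phi(z)&=\int_0^\infty X^{1-\kappa}e^{zX-X^2/2}\,\mathrm dX\nonumber\\
&=\Gamma(2-\kappa)\,e^{z^2/4}\,\mathcal D_{\kappa-2}(-z)
\end{align}
and $\mathcal D_\nu$ is the parabolic cylinder function~\cite{dlmf}. The Wronskian of the two solutions is a multiple of $e^{(z+s)^2/2}$. It is bounded as $s\to-\infty$, so it vanishes. Hence $M_1=\Phi'(z)/\Phi(z)$ and
\begin{align}
\frac{P[b-(1+b)x]}{\varsigma}\to z-\frac{\Phi'(z)}{\Phi(z)}=-\frac{\mathcal D_{\kappa-1}(-z)}{\mathcal D_{\kappa-2}(-z)} .
\end{align}
This limit is negative at $z=0$. It is positive for large $z$, because $\mathcal D_\nu(-z)$ is then negative for $0<\nu<1$~\cite{dlmf}. At any zero its derivative is $\kappa-1>0$, since $\Phi''=z\Phi'+(2-\kappa)\Phi$. So it has a single zero $z_\kappa>0$. As $k$ is increasing, we conclude that
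\begin{align}
b_T=\frac{z_\kappa}{\sqrt2}\,\sigma+o(\sigma),\qquad \mathcal D_{\kappa-1}(-z_\kappa)=0 . \label{eq:closed}
\end{align}
The shift is linear in the noise amplitude, and its coefficient does not depend on the shape of the noise.

From here on, in regime III we assume (G) and Eq.~\eqref{eq:range}. Near the TCP we have $c>0$ in all regimes, so the remainder in Eqs.~(\ref{eq:main}, \ref{eq:state}) can be absorbed into the term $c\rho^q$.

\begin{table*}
\caption{\label{tab}Scaling of the noisy GAL model. Subscripts $D$ and $T$ refer to the critical line and the TCP. Regime I agrees with Ref.~\cite{pires} and with mean-field TDP. The tricritical entries of regime III assume (G) and Eq.~\eqref{eq:range}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Property & I: $\kappa>3$ & II: $2<\kappa<3$ & III: $1<\kappa<2$\\
\hline
Position of the TCP, Eq.~\eqref{eq:tcp} & $b_T=0$ & $b_T=0$ & $b_T>0$\\
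Critical order parameter and decay, $\beta_D=\alpha_D$ & $1$ & $1$ & $1/(\kappa-1)$\\
Tricritical order parameter and decay, $\beta_T=\alpha_T$ & $1/2$ & $1/(\kappa-1)$ & $1$\\
External flux, $(\delta_D,\delta_T)$ & $(2,3)$ & $(2,\kappa)$ & $(\kappa,2)$\\
Susceptibility, $\gamma_D=\gamma_T$ & $1$ & $1$ & $1$\\
Crossover exponent $\phi^T$ & $1/2$ & $(\kappa-2)/(\kappa-1)$ & $2-\kappa$\\
Crossover function $Y(V)$ & $Y^2+Y=V$ & $Y^{\kappa-1}+Y=V$ & $Y+Y^{\kappa-1}=V$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Bistability threshold}

For small $\Delta>0$ and $w=0$, Eq.~\eqref{eq:state} reads $\epsilon\simeq c\rho^{q-1}-\Delta\rho^{p-1}$. Minimizing over $\rho$, we find that active states coexist with extinction down to
\begin{align}
\epsilon_b\simeq-\frac{q-p}{q-1}\,\Delta\left[\frac{(p-1)\Delta}{(q-1)c}\right]^{\frac{p-1}{q-p}} .
\end{align}
At $r_c$ the upper branch has density $\rho\simeq(\Delta/c)^{1/(q-p)}$.

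\subsection{Temporal scaling}

Let $\epsilon=w=0$ and $\Delta\le0$, and start from a small homogeneous density. The transient changes $\rho_t$ by a factor close to one. Afterwards $S_t$ decreases to zero by Eq.~\eqref{eq:main}, so the low-density conditions persist. At the TCP, $S_{t+1}^{1-q}-S_t^{1-q}\to(q-1)c$, which gives
\begin{align}
\rho_t\simeq[(q-1)ct]^{-\alpha_T},\qquad \alpha_T=1/(q-1).
\end{align}
For $\Delta<0$ the same argument applies with $(p,|\Delta|)$ in place of $(q,c)$, and gives $\alpha_D=1/(p-1)$.

\subsection{Order parameter, flux and susceptibility}

Setting $w=0$ in Eq.~\eqref{eq:state} gives $\rho\sim\epsilon^\beta$, and setting $\epsilon=0$ gives $\rho\sim w^{1/\delta}$, with
\begin{align}
\beta_D&=1/(p-1), & \delta_D&=p,\\
\beta_T&=1/(q-1), & \delta_T&=q .
\end{align}
For small $\epsilon<0$, consider the branch that vanishes with $w$. Equations~(\ref{eq:exact}, \ref{eq:mom}) give $\chi=\lim_{w\to0}\rho/w=1/|\epsilon|$, so $\gamma_D=\gamma_T=1$. The Widom-like relation $\delta-\gamma/\beta=1$ of Ref.~\cite{pires} therefore holds in all three regimes.

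\subsection{Universal crossover function}

For $\Delta\ne0$ we define $\rho_*=(|\Delta|/c)^{1/(q-p)}$ and
\begin{align}
Y=\frac{\rho}{\rho_*},\quad V=\frac{\epsilon}{c\rho_*^{q-1}},\quad H=\frac{w}{c\rho_*^{q}},\quad \tau=c\rho_*^{q-1}t . \label{eq:scaled}
\end{align}
Approach the TCP at fixed $V$, $H\ge0$ and $Y(0)>0$. Equation~\eqref{eq:main} is then an Euler scheme for $S_t/\rho_*$, with vanishing step and vanishing error per unit of $\tau$. The transient occupies a vanishing range of $\tau$. The limiting equation is
\begin{align}
\frac{\mathrm dY}{\mathrm d\tau}=H+VY+\operatorname{sgn}(\Delta)\,Y^p-Y^q . \label{eq:ode}
\end{align}
On bounded time intervals its solutions stay in a compact subset of $(0,\infty)$, where the low-density conditions hold. By Gronwall's inequality, $\rho_t/\rho_*$ converges to $Y(\tau)$ uniformly on such intervals.

Equation~\eqref{eq:ode} depends on the model only through $\kappa$. It extends finite-time scaling at simple bifurcations~\cite{corral} to the noisy tricritical crossover. For $H=0$ and $\Delta<0$, its active stationary solution obeys
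\begin{align}
Y^{q-1}+Y^{p-1}=V . \label{eq:cross}
\end{align}
In regime I this is $Y=\mathcal F(V)=(\sqrt{1+4V}-1)/2$, the function of Ref.~\cite{pires}. The other regimes give a one-parameter family of crossover functions. For example, $Y=\mathcal F(V)^2$ at $\kappa=3/2$.

\subsection{Crossover exponent}

The exponent $\phi^T$ is defined by the scaling variable $\epsilon\,|h-h_T|^{-1/\phi^T}$~\cite{lubeck}. Section~\ref{sec:tcp} shows that $|\Delta|\asymp|h-h_T|$, and Eq.~\eqref{eq:scaled} gives $|V|\asymp|\epsilon|\,|\Delta|^{-(q-1)/(q-p)}$. Hence
\begin{align}
\phi^T=\frac{q-p}{q-1}.
\end{align}
Table~\ref{tab} collects the resulting values.

\subsection{Marginal cases}\label{sec:marg}

For $\kappa=2$ or $3$, the subtraction leading to Eqs.~(\ref{eq:psiI}, \ref{eq:psiII}) uses $x^\kappa\ln(1/x)$ in place of $x^\kappa$. For every $\theta'<\kappa+1$,
\begin{align}
(1-L)\,x^\kappa\ln(1/x)=\Lambda'(\kappa)x^\kappa+O_1(x^{\theta'}),
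\end{align}
so Eq.~\eqref{eq:high} applies to what remains. In Eq.~\eqref{eq:Q}, the logarithmic term contributes $Q_\kappa\rho^\kappa\ln(1/\rho)[1+o(1)]$. As $b\to0$, the equation of state for $\kappa=3$ becomes
\begin{align}
0\simeq w+\epsilon\rho+Q_2\psi_2\rho^2-\frac{Q_3}{\Lambda'(3)}\rho^3\ln\frac1\rho .
\end{align}
For $\kappa=2$ it becomes
\begin{align}
0\simeq w+\epsilon\rho+\frac{Q_2b}{\Lambda'(2)}\rho^2\ln\frac1\rho+Q_2k(0)\rho^2,
\end{align}
where $k(0)=\lim_{x\to0}\psi/x^2\le-1/2$ by Eq.~\eqref{eq:sign}. In both cases $b_T=0$. At $\kappa=2$ the jump at $r_c$ vanishes with an essential singularity, $\ln\rho\simeq-|k(0)|\Lambda'(2)/b$. This matches $\phi^T\to0$ from both sides.

\section{Final remarks}\label{sec:final}

We extended the tricritical theory of the GAL map to fluctuating environments and derived its equation of motion with controlled errors. The pure mean-field TDP scaling of Ref.~\cite{pires} survives exactly when $(1-d)^3\av{\xi^3}<1$. Beyond this bound, rare dense patches add a term $\rho^\kappa$ to the equation of state. This term first replaces the cubic saturation. When $(1-d)^2\av{\xi^2}>1$, it exchanges roles with the quadratic term and moves the TCP.

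Ecologically, this means that local fluctuations can soften an Allee effect. In regime III, for $0<b<b_T$, the noiseless population collapses abruptly, whereas the noisy one has an active branch that reaches extinction continuously. For weak noise this happens when $d<\sigma^2/2$, so the relevant quantity is the ratio of dispersal to noise variance.

The results have limits. In regime III we describe states of low density and do not exclude a separate dense state. We proved the existence of the displaced TCP in the range of Eq.~\eqref{eq:range}, and its exponents rely on (G). The number of patches is infinite from the start, and this limit is not expected to commute with the critical one~\cite{munoz}.

Natural next steps are finite systems, noise that violates (G), for which we expect log-periodic corrections, and the onset of chaos in the coupled model.

\end{document}
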